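# Double quantization of all conjugacy classes of matrices, for every q

Claude

*Autonomous unpublished manuscript*

**Abstract.** Donin, Gurevich and Khoroshkin quantized the orbits of $\mathbb{CP}^{n-1}$ type in two parameters $(q,\hbar)$, by explicit relations and by operators on generalized Verma modules. We do this for the closure of every coadjoint orbit of $GL_n$, semisimple or not. The resulting algebra is free over $\mathbb Z[q^{\pm1},\hbar,\text{eigenvalues}]$, so flatness has no exceptional parameters, even at roots of unity. In particular, the Tanisaki–Weyman equations generate the ideals of nilpotent orbit closures in every characteristic.

## 1. Results

### 1.1 The algebra

Put $\mathbb Z_q=\mathbb Z[q^{\pm1}]$ and $\nu=q-q^{-1}$. Let $V$ have basis $v_1,\dots,v_n$, and define the Hecke symmetry by
$$R(v_i\otimes v_j)=\begin{cases}v_j\otimes v_i+\nu\, v_i\otimes v_j&i<j,\\ q\,v_i\otimes v_i&i=j,\\ v_j\otimes v_i&i>j.\end{cases}$$
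Let $\Lambda^r\subset V^{\otimes r}$ be the image of the antisymmetrizer $\sum_w(-q)^{-\ell(w)}R_w$. It has a basis $v_I$ indexed by $r$-subsets.

Fix positive integers $m_1\le\dots\le m_k$ with sum $n$, and put $n_j=m_1+\dots+m_j$. The $j$-th *block* is $\{n_{j-1}+1,\dots,n_j\}$, and $\operatorname{bl}(a)$ is the number of the block containing $a$.

Let $\mathbb B=\mathbb Z_q[\hbar,x_1,\dots,x_k]$. Let $\mathcal L$ be the $\mathbb B$-algebra generated by the entries of an $n\times n$ matrix $L=(l_{ab})$, subject to the modified reflection equation
$$RL_2RL_2-L_2RL_2R=\hbar(L_2R-RL_2).$$
On $V^{\otimes r}$ define matrices over $\mathcal L$ by
$$y_r=L_r,\qquad y_i=R_i\,y_{i+1}R_i+\hbar R_i .$$
The reflection equation says that $y_{r-1}$ and $y_r$ commute. As in the affine Hecke algebra, it follows that all the $y_i$ commute, and that symmetric polynomials in them commute with all the $R_i$. So we can define the matrix of *quantum minors of $z-L$*:
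$$F_r(z)=(z-y_1)\cdots(z-y_r)\big|_{\Lambda^r}.$$
Finally, put $x^{(0)}=x$, $\;x^{(a+1)}=q^{-2}x^{(a)}-q^{-1}\hbar$, and
$$d_r(z)=\prod_{j=1}^k\ \prod_{0\le a<m_j-n+r}\bigl(z-x_j^{(a)}\bigr).$$

**Definition.** $\mathcal A$ is the quotient of $\mathcal L$ by the relations
$$d_r(z)\ \text{ divides every entry of }\ F_r(z),\qquad 1\le r\le n. \tag{1}$$
That is, all coefficients of the remainders modulo the monic polynomial $d_r$ are set to zero.

Let $T$ be the generating matrix of quantum $GL_n$. The coaction $L\mapsto T^{-1}LT$ conjugates each $y_i$ by $T_1\cdots T_r$, so it descends to $\mathcal A$. Let $\mathcal A_{\le d}$ be the filtration by degree in $L$.

**Theorem.**

1. $\mathcal A$ and all the quotients $\mathcal A_{\le d}/\mathcal A_{\le d-1}$ are free $\mathbb B$-modules.

2. Let $\mathbb F$ be any algebraically closed field, and specialize $q=1$, $\hbar=0$, $x\in\mathbb F^k$. Then $\mathcal A$ becomes the reduced coordinate ring of the closure of a conjugacy class in $\mathfrak{gl}_n(\mathbb F)$. The Jordan type of this class at an eigenvalue $a$ is the transpose of the partition $\{m_j:x_j=a\}$. Every conjugacy class arises in this way.

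3. Specialize to complex parameters with $q$ not a root of unity and all $\hbar+\nu x_j\ne0$. Choose $\kappa_j$ with $\kappa_j^2q^{-2n_{j-1}}=\hbar+\nu x_j$. Let $\mathcal M$ be the generalized Verma module of $U_q(\mathfrak{gl}_n)$ induced from the character $K_a\mapsto\kappa_{\operatorname{bl}(a)}$ of the standard parabolic subalgebra with these blocks. Let $\hbar+\nu L$ act as the double braiding on $V\otimes\mathcal M$. This defines a faithful representation of $\mathcal A$ on $\mathcal M$.

The relations (1) do not depend on the order of the pairs $(m_j,x_j)$, so ordering the $m_j$ loses no algebras. The ordering only selects the module in part 3.

### 1.2 Earlier results, and what is new

The algebra $\mathcal L$ quantizes the pencil spanned by the Kirillov–Kostant–Souriau bracket and the reflection equation bracket [DM2]. By parts 1 and 2, $\mathcal A$ quantizes this pencil on every orbit closure. The orbits and modules of [DGK] are the case $(m_1,m_2)=(1,n-1)$.

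The best later results known to me are these.

* **Formal $q$.** Donin and Mudrov [DM2] gave generators and relations for all *semisimple* orbits of $GL_n$, over formal power series. Their Theorem 3.4 also gives a formal flat family over colliding eigenvalues, as an algebra of operators, without a presentation of the degenerate fibres. Square-zero orbits are treated in [DM1], and semisimple classes of other classical groups in [Mu].
* **Non-formal $q$.** Hoshino [H] constructs families for semisimple orbits through module categories. Domokos [Dom] quantizes the nilpotent cone. Aizenbud and Yacobi [AY] prove that quantum matrices are free over their adjoint invariants when $q$ is not a root of unity. This concerns the regular classes, where all $m_j=1$.
* **$q=1$.** Oshima [O] treated all classes over $\mathbb C$ using Capelli minors, and (1) is a $q$-analogue of his relations. Quantizations of nilpotent orbit closures in characteristic $p$ are classified in [ATW].
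* **$q=1$, $\hbar=0$, $x=0$.** Here (1) are Tanisaki's equations. Weyman [W] proved that they generate the ideal of the orbit closure in characteristic zero. The question in characteristic $p$ is recorded as open in [MWY1]. Equations in all characteristics for the varieties $X^e=0$ are obtained in [MWY2].

The new results are the presentation for all orbit closures when $q\neq1$, its flatness at every value of the parameters, and faithfulness for every $q$ that is not a root of unity. Part 2 also answers the question from [MWY1]. I claim nothing outside type A.

The proof uses the quiver of Kraft and Procesi [KP], and good filtrations as in Donkin [D1]. The main obstacle is the flatness of quantum Hamiltonian reduction for non-formal $q$, which [GJS] lists as unsettled for quivers in general. We use the fact that $q$ is a root of unity at every closed point of $\operatorname{Spec}\mathbb Z_q$. There the Frobenius centre, which is also the main tool of [GJS], reduces the required Tor-vanishing to a classical dimension count.

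## 2. Tools

In §§2–3 we work over an algebraically closed field $\mathbb F$ in which $q^2$ has finite order $\ell\ge1$. We use Sweedler notation.

### 2.1 Quantum matrices

Let $\mathcal O_n$ be generated by $T=(t_{ab})$ with $RT_1T_2=T_1T_2R$. Let $\mathcal O_{n,u}$ denote the analogous algebra of $n\times u$ matrices. These algebras are Koszul domains. The ordered monomials, for any order of the generators, form a basis.

Let $H_n=\mathcal O_n[\det_q^{-1}]$, with antipode $S$. A *$G_n$-module* is a right $H_n$-comodule. Unless stated otherwise, $\mathcal O_n$ carries the adjoint coaction $a\mapsto a_2\otimes S(a_1)a_3$.

The invariant vector of $V^*\otimes V$ is $\sum v_a^*\otimes Dv_a$, where $D=\operatorname{diag}(q^{\pm2a})$ for one fixed sign. As a torus element, $D$ acts on every module.

We use a twist. Let $\sigma$ be the bicharacter of $\mathbb Z^n$ with $\sigma(\varepsilon_a,\varepsilon_b)=q$ for $a<b$, and $1$ otherwise. If $a,b$ have (row, column) weights $(l,r)$ and $(l',r')$, put
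$$a*b=\sigma(l,l')\sigma(r,r')^{-1}ab .$$
This gives the Dipper–Donkin quantum group [DD], which has a monoidally equivalent module category. In it:

* the entries of $\mathsf T=(t_{ab}^{\ell})$ are central;
* the coproduct of $t_{ab}^\ell$ is $\sum_c t_{ac}^\ell\otimes t_{cb}^\ell$;
* $\det_q^\ell=\det\mathsf T$.

The rescaling $\phi(a)=\sigma(l,r-l)^{-1}a$ intertwines the two adjoint coactions. Moreover,
$$\phi(a)*\phi(b)=\sigma(l',r-l)\,\sigma(r-l,r')^{-1}\phi(ab),$$
and this scalar depends on $a$ only through its adjoint weight $r-l$. Hence
$$\phi(W\mathcal O_n)=\phi(W)*\mathcal O_n\quad\text{if $W$ is spanned by adjoint weight vectors.} \tag{2}$$
The rest of §2 applies to both versions.

### 2.2 Good modules

Modules are graded, with finite-dimensional pieces. A module is *good* if each piece has a filtration by costandard modules $\nabla(\lambda)$. We use the following standard facts for $G_n$ and $G_n\times G_u$ [D2].

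* Good modules are closed under extensions, summands, tensor products and cokernels of injections. They have no higher cohomology. The modules $\Lambda^p$ and $\Lambda^{p*}$ are good.
* Taking $G_u$-invariants is exact on good $G_n\times G_u$-modules. The result is a good $G_n$-module whose character is determined by the original character.
* Let $M$ be good and let $\Gamma$ be a downward closed set of dominant weights. The largest submodule $M^\Gamma$ with all dominant weights in $\Gamma$ is good. Its sections are the sections $\nabla(\lambda)$ of $M$ with $\lambda\in\Gamma$.
* $\mathcal O_{n,u}$ is good for $G_n\times G_u$, where the left coaction is made a right one by $S$. Its sections are $\nabla(-w_0\lambda)\boxtimes\nabla(\lambda)$, once for each partition $\lambda$ with at most $\min(n,u)$ parts (see also [HH]).

A *good cover* is a surjection with good source and good kernel. Composites and tensor products of good covers are good covers. In a map of short exact sequences, if the outer maps are good covers then so is the middle one. We also have:

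(∗) *If $fh$ is a good cover and the source of $f$ is good, then $f$ is a good cover.*

Indeed, the fibre product of $f$ and $fh$ is an extension of the source of $f$ by $\ker(fh)$, so it is good. It has $\ker f$ as a direct summand.

**Lemma 1.** Let $M$ be good with pairwise distinct sections $\nabla(\lambda)$. For each such $\lambda$, let $P_\lambda$ be good, with all weights $\le\lambda$ and a one-dimensional $\lambda$-weight space. Let $P_\lambda\to M$ be nonzero on that weight space. Then $\bigoplus_{\lambda\in\Gamma}P_\lambda\to M^\Gamma$ is a good cover for every downward closed $\Gamma$.

*Proof.* The quotient of $P_\lambda$ by its part with weights $<\lambda$ is $\nabla(\lambda)$. So a nonzero map $P_\lambda\to\nabla(\lambda)$ is unique up to a scalar, and is a good cover. Now remove a maximal $\lambda$ and use induction. ∎

### 2.3 Webs

Below, $X,Y,Z$ denote formal tensor products of exterior powers, and $X_n$ is the corresponding $G_n$-module. A *web* is a linear combination of morphisms built from the merges $\omega:\Lambda^a\otimes\Lambda^b\to\Lambda^{a+b}$ and the splits $\delta:\Lambda^{a+b}\to\Lambda^a\otimes\Lambda^b$. A web can be evaluated for every $n$. We use three results of Brundan [B, Introduction, Theorems 1 and 4].

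* Every $G_n$-map $Y_n\to X_n$ is given by a web.
* Webs are spanned by double coset diagrams: split, apply a reduced positive braid, and merge.
* $\omega\delta$ is a quantum binomial coefficient. For $b\le a$, the map $\delta\omega$ on $\Lambda^a\otimes\Lambda^b$ is the double coset diagram whose crossing strands have thickness $b$, plus a combination of diagrams with thinner crossing strands.

If $A$ is the generating matrix of $\mathcal O_{n,u}$, let $A^X$ be the matrix of products of quantum minors of shape $X$. Then $A^{X\otimes Y}=A^X_1A^Y_2$, and $gA^Y=A^Xg$ for each web $g:Y\to X$.

Products of minors are nonzero. So Lemma 1 gives a good cover
$$\bigoplus_X X_n^*\boxtimes X_u\to\mathcal O_{n,u},\qquad \xi\otimes w\mapsto\langle\xi,A^Xw\rangle, \tag{3}$$
where $X=\Lambda^{p_1}\otimes\Lambda^{p_2}\otimes\cdots$ with $p_1\ge p_2\ge\cdots$.

Likewise, in $\mathcal O_n$ the summands with $p_1>u$ form a good cover of a submodule $I_u$. The sections of $\mathcal O_n/I_u$ correspond to the partitions with at most $u$ parts.

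Let $M_p=\Lambda^{p*}\otimes\Lambda^p\subset\mathcal O_n$ be the span of the $p\times p$ minors. By Pieri's rule its sections are $\nabla(\theta_i)$ for $0\le i\le\min(p,n-p)$, where $\theta_i=(1^i,0^{n-2i},(-1)^i)$. Put $M_p^{\le s}=M_p^{\{\theta_i\,:\,i\le s\}}$.

We need three module maps.

* $\mathsf e:M_i\to M_p$ inserts the invariant of $\Lambda^{(p-i)*}\otimes\Lambda^{p-i}$ in the middle, and applies $\delta^*\otimes\omega$.
* $\mathsf c:M_{n-i}\to M_p$ applies $\omega^*\otimes\delta$, and contracts the middle factors $\Lambda^{(n-i-p)*}\otimes\Lambda^{n-i-p}$.
* $\mathsf w:\Lambda^i\otimes\Lambda^{i*}\to M_p$ corresponds by duality to $\delta\omega\in\operatorname{End}(\Lambda^p\otimes\Lambda^i)$.

**Lemma 2.** Each of these maps lands in $M_p^{\le i}$. If $i\le\min(p,n-p)$, it is nonzero in weight $\theta_i$. Hence, for any one of the three kinds, the images with $i\le\min(s,p,n-p)$ span $M_p^{\le s}$.

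*Proof.* The dominant weights of each source are among $\theta_0,\dots,\theta_i$. Let $I$ and $I'$ be the first and the last $i$ indices. Each map sends the vector of weight $\theta_i$ to $\sum_Kc_K\,v^*_{I'\cup K}\otimes v_{I\cup K}$. Here $K$ runs over the $(p-i)$-subsets disjoint from $I\cup I'$, and each $c_K$ is $\pm$ a power of $q$. Such subsets exist. Now apply Lemma 1. ∎

A *ladder of width $i$* is a web $\Lambda^p\otimes Y\to\Lambda^p\otimes X$ of the form
$$g=(1\otimes g'')(\delta\omega\otimes1_Z)(1\otimes g'),\qquad g':Y\to\Lambda^i\otimes Z,\quad g'':\Lambda^i\otimes Z\to X. \tag{4}$$

**Lemma 3.** Identify $\operatorname{Hom}_G(\Lambda^p\otimes Y,\Lambda^p\otimes X)$ with $(Y^*\otimes M_p\otimes X)^G$. Then $(Y^*\otimes M_p^{\le s}\otimes X)^G$ is the span of the ladders of width at most $s$.

*Proof.* The pair $(g',g'')$ defines an invariant of $Y^*\otimes\Lambda^i\otimes\Lambda^{i*}\otimes X$ that does not depend on $p$. The ladder (4) is its image under $1\otimes\mathsf w\otimes1$. This gives one inclusion.

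For the other, first let $p=s$. In a double coset diagram, gather the strands that leave the first factor for other factors. Also gather those that enter it from other factors. Both bundles have the same thickness $i\le s$. The diagram then has the form (4), with $\delta\omega$ replaced by the diagram whose crossing strands have thickness $i$. By the formula for $\delta\omega$ and induction on $i$, it is a combination of ladders of width at most $i$. This proves the case $p=s$.

For general $p$ we use induction on $s$, and may assume $s\le\min(p,n-p)$. By goodness, the map
$$(Y^*\otimes M_s\otimes X)^G\to(Y^*\otimes\nabla(\theta_s)\otimes X)^G$$
is onto. It kills the ladders of width $<s$. So for $p=s$, the ladders of width $s$ span its target.

The composite $\Lambda^s\otimes\Lambda^{s*}\xrightarrow{\mathsf w}M_p^{\le s}\to\nabla(\theta_s)$ is nonzero, hence independent of $p$ up to a scalar. So for our $p$, too, the ladders of width $s$ span $(Y^*\otimes\nabla(\theta_s)\otimes X)^G$. The kernel $(Y^*\otimes M_p^{\le s-1}\otimes X)^G$ is covered by the induction hypothesis. ∎

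### 2.4 The Kraft–Procesi equations

For $1\le i<k$, take matrices of commuting variables $\mathsf A_i$ of size $n_{i+1}\times n_i$ and $\mathsf B_i$ of size $n_i\times n_{i+1}$. Put $\mathsf A_0\mathsf B_0=0$. Let $\Delta_i$ be the top $n_i\times n_i$ minor of $\mathsf A_i$. The next lemma is due to [KP]; we include a characteristic-free proof.

**Lemma 4.** The entries of $\mathsf B_i\mathsf A_i-\mathsf A_{i-1}\mathsf B_{i-1}$, for $1\le i<k$, together with any one $\Delta_i$, form a regular sequence.

*Proof.* View $\mathsf A$ as a representation of the quiver $1\to\cdots\to k$. There are finitely many isomorphism classes. Write $\mathsf A=\mathsf P\oplus\mathsf N$, where $\mathsf P$ is the sum of the interval summands containing $k$. Then $\mathsf P$ is projective and $\operatorname{Hom}(\mathsf N,\mathsf P)=0$.

For fixed $\mathsf A$ the equations are linear in $\mathsf B$. The linear dependencies among them are the endomorphisms of $\mathsf A$ vanishing at $k$, that is, $\operatorname{Hom}(\mathsf A,\mathsf N)$. The isomorphism class of $\mathsf A$ has codimension $\dim\operatorname{Ext}^1(\mathsf N,\mathsf A)$. In terms of the Euler form,
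$$\begin{aligned}\dim\operatorname{Ext}^1(\mathsf N,\mathsf A)-\dim\operatorname{Hom}(\mathsf A,\mathsf N)&=\langle\mathsf N,\mathsf N\rangle-\langle\mathsf N,\mathsf A\rangle-\langle\mathsf A,\mathsf N\rangle\\&=\langle\mathsf N,\mathsf N\rangle+\sum_{i<k}(m_{i+1}-m_i)\dim\mathsf N_i .\end{aligned}$$
This is positive if $\mathsf N\ne0$.

So the part of the zero scheme where $\mathsf N\ne0$ has less than the expected dimension. The part where $\mathsf N=0$ is a vector bundle of the expected dimension over an open set of matrices. Hence the zero scheme is an irreducible, generically reduced complete intersection, and so it is integral. Finally, $\Delta_i$ does not vanish on it, as one sees by taking $\mathsf B=0$. ∎

## 3. The graded ideal at a root of unity

For $1\le j\le k$ put $b_j(s)=\sum_{i<j}\min(m_i,s)$. Since the $m_i$ increase,
$$b_{j+1}(s)=\min\bigl(b_j(s)+s,\ n_j\bigr). \tag{5}$$
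Inside $\mathcal O_{n_j}$ define
$$C_p=\sum_{s:\ b_j(s)<p}M_p^{\le s},\qquad C=\bigoplus_{p\ge1}C_p,\qquad J_j=C\,\mathcal O_{n_j},\qquad Q_j=\mathcal O_{n_j}/J_j .$$
Let $\mathfrak a_j\subset\mathcal O_{n_j}$ be the span of the $t_{ab}$ with $\operatorname{bl}(a)\ge\operatorname{bl}(b)$.

In this section we use the twisted quantum group. For a module $W$, let $W\diamond\mathcal O$ be $W\otimes\mathcal O$ with the coaction
$$w\otimes a\mapsto w_0\otimes a_2\otimes S(a_1)\,w_1\,a_3 .$$
It arises from the bicomodule $\mathcal O$ by an exact functor sending $X^*\boxtimes Y$ to $X^*\otimes W\otimes Y$. So it is good when $W$ is good.

Call a right $\mathcal O$-module $K$ with a coaction *equivariant* if the action $K\diamond\mathcal O\to K$ is a comodule map. The modules $\mathcal O$, $J_j$, $Q_j$ and $W\diamond\mathcal O$ are equivariant.

Let $P_j$ be the polynomial ring on the entries of $\mathsf A_i,\mathsf B_i$ for $j\le i<k$. For $j<k$, let $\mathbf f_j$ consist of the entries of
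$$\mathsf B_j\mathsf A_j-\mathsf T\qquad\text{and}\qquad \mathsf B_i\mathsf A_i-\mathsf A_{i-1}\mathsf B_{i-1}\quad(j<i<k).$$
These act on $Q_j\otimes P_j$.

**Proposition 5.** For each $j$:

* (a) $C\diamond\mathcal O_{n_j}\to J_j$ is a good cover.
* (b) For $j\le i<k$, the sequence $(\mathbf f_j,\Delta_i)$ is regular on $Q_j\otimes P_j$.
* (c) Every $G_{n_j}$-submodule contained in $\mathfrak a_j\mathcal O_{n_j}$ is contained in $J_j$.
* (d) The graded character of $Q_j$ does not depend on $(\mathbb F,q)$.

*Proof.* For $j=1$ we have $J_1=I_0$ and $Q_1=\mathbb F$. Part (a) follows from (∗), part (b) is Lemma 4, and (c) and (d) are clear.

We pass from $j$ to $j+1$. During this proof write $u=n_j$ and $n=n_{j+1}$. Primed symbols $\mathcal O',J',Q',C',b',\mathfrak a'$ refer to level $j$, and unprimed ones to level $j+1$.

Let $E=\mathcal O_{n,u}\otimes\mathcal O_{u,n}$, with generating matrices $A$ and $B$. Identify their matrices of $\ell$-th powers with $\mathsf A_j$ and $\mathsf B_j$. There are algebra maps
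$$\pi:\mathcal O\to E,\quad T\mapsto ADB,\qquad\qquad \mu:\mathcal O'\to E,\quad T\mapsto BDA .$$
Since $D^\ell=1$, we have $\pi(\mathsf T)=\mathsf A_j\mathsf B_j$ and $\mu(\mathsf T)=\mathsf B_j\mathsf A_j$.

Give $A$ and $B$ degree 1, and $T$ degree 2. All sequences below are then homogeneous. So regularity passes to subsequences and permutations, and it is equivalent to acyclicity of the Koszul complex.

For a $G_u$-module $W$, let $W\diamond E$ be $W\otimes E$ with the coactions
$$\begin{aligned}G_n:&\quad w\otimes a\otimes b\mapsto w\otimes a_2\otimes b_1\otimes S(a_1)b_2,\\ G_u:&\quad w\otimes a\otimes b\mapsto w_0\otimes a_1\otimes b_2\otimes S(b_1)\,w_1\,a_2 .\end{aligned}$$
If $W$ is good, (3) gives a good cover
$$\bigoplus_{X,Y}(X_n^*\otimes Y_n)\boxtimes(Y_u^*\otimes W\otimes X_u)\to W\diamond E. \tag{6}$$

The map $\pi$ is $G_n$-equivariant and lands in $E^{G_u}$. Symmetrically, $\mu$ lands in $E^{G_n}$. Regard $E$ as a left $\mathcal O'$-module through $\mu$. The formulas above show that the action $(W\diamond\mathcal O')\diamond E\to W\diamond E$ is a $G_n\times G_u$-map. Put
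$$N=Q'\otimes_{\mathcal O'}E=E/J'E .$$

**Step 1: Tor vanishes.** Let $\mathbf g$ be a homogeneous sequence in $P_j$ such that $\mathbf h=(\mathsf B_j\mathsf A_j-\mathsf T,\ \mathbf g)$ is regular on $Q'\otimes P_j$. We claim that
$$\operatorname{Tor}^{\mathcal O'}_{>0}(Q',E)=0,\qquad\text{and $\mathbf g$ is regular on } N\otimes P_{j+1}. \tag{7}$$
The argument is a form of the Peskine–Szpiro acyclicity lemma.

The Koszul bimodule resolution $\mathcal O'\otimes\Omega_\bullet\otimes\mathcal O'$ of $\mathcal O'$ has length $u^2$. The complex $Q'\otimes\Omega_\bullet\otimes E$ computes the Tor groups. Tensor it with $P_{j+1}$, and then with the Koszul complex of $\mathbf g$. Call the result $\mathcal K$. Its length is $r=u^2+|\mathbf g|=|\mathbf h|$.

Since $E$ is free over $\mathbb F[\mathsf A_j,\mathsf B_j]$, each term of $\mathcal K$ is a direct sum of copies of $Q'\otimes P_j$. So $\mathbf h$ is regular on each term. Hence $\mathcal K\otimes\operatorname{Kos}(\mathbf h)$ is quasi-isomorphic to $\mathcal K/\mathbf h\mathcal K$, and has no homology above degree $r$.

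For central $c\in\mathcal O'$, the endomorphism $c\otimes1-1\otimes c$ of the bimodule resolution lifts zero, so it is null-homotopic. The induced homotopy is $P_j$-linear. It follows that all of $\mathbf h$ kills the homology of $\mathcal K$.

If $t$ is the top degree with $H_t(\mathcal K)\ne0$, then $H_{t+r}(\mathcal K\otimes\operatorname{Kos}(\mathbf h))=H_t(\mathcal K)$. So $t=0$.

By (b) at level $j$ we may take $\mathbf g$ empty, which gives the first claim in (7). The acyclicity of $\mathcal K$ for general $\mathbf g$ then gives the second.

**Step 2: goodness.** Let $K$ be a good equivariant $\mathcal O'$-module with $\operatorname{Tor}_{>0}(K,E)=0$. The normalized bar complex has terms $K\diamond\mathcal O'_+\diamond\cdots\diamond\mathcal O'_+\diamond E$. It resolves $K\otimes_{\mathcal O'}E$ by good modules and is finite in each degree. So $K\otimes_{\mathcal O'}E$ is good, and its character is determined by that of $K$.

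By (a) at level $j$ and (7), this applies to $Q'$, to $J'$, and to the kernel of $C'\diamond\mathcal O'\to J'$. Hence
$$0\to J'E\to E\to N\to0$$
is an exact sequence of good modules, and $C'\diamond E\to J'E$ is a good cover. Compose this cover with (6) and take $G_u$-invariants. We obtain a good cover
$$\mathcal S=\bigoplus_{X,Y,p}(X_n^*\otimes Y_n)\otimes(Y_u^*\otimes C'_p\otimes X_u)^{G_u}\longrightarrow(J'E)^{G_u}. \tag{8}$$

**Step 3: the invariants.** Let a web $g:\Lambda^p\otimes Y\to\Lambda^p\otimes X$ represent an element of $(Y_u^*\otimes M_p\otimes X_u)^{G_u}$. The image in $E$ of $(\xi\otimes v)\otimes g$ is
$$\sum_{I}\bigl\langle\xi\otimes v_I^*,\ A^{\Lambda^p\otimes X}\,D\,g\,B^{\Lambda^p\otimes Y}(Dv_I\otimes v)\bigr\rangle,$$
where $I$ runs over the $p$-subsets of $\{1,\dots,n\}$. Moving $g$ past $B$ shows that this equals $\pi(\psi_g(\xi\otimes v))$, where
$$\psi_g(\xi\otimes v)=\sum_I\bigl\langle\xi\otimes v_I^*,\ T^{\Lambda^p\otimes X}g\,(Dv_I\otimes v)\bigr\rangle .$$

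Taking $p=0$ and using (6), we see that $\pi:\mathcal O\to E^{G_u}$ is onto. It kills $I_u$, because exterior powers of degree above $u$ vanish for $G_u$. By characters, $E^{G_u}$ has dimension $\sum(\dim\nabla_n(\lambda))^2$ in each degree, summed over the partitions of the appropriate size with at most $u$ parts. The same is true of $\mathcal O/I_u$. Hence $\ker\pi=I_u$.

By (5), $C_p=M_p$ for $p>u$. So $I_u\subset J$, and the good cover of $I_u$ factors through $C\diamond\mathcal O$.

Now let $g$ be the ladder (4). Moving $(1\otimes g'')(\delta\otimes1)$ past $T$ shows that $\psi_g$ is the composite
$$X^*\otimes Y\xrightarrow{g''^*\otimes g'}Z^*\otimes M_i\otimes Z\xrightarrow{1\otimes\mathsf e\otimes1}Z^*\otimes M_{p+i}^{\le i}\otimes Z\to M_{p+i}^{\le i}\diamond\mathcal O\to\mathcal O. \tag{9}$$
We draw two conclusions.

*The cover (8) lifts to a map $\mathcal S\to C\diamond\mathcal O$.* By Lemma 3, $(Y_u^*\otimes C'_p\otimes X_u)^{G_u}$ has a basis of ladders whose widths $i$ satisfy $b'(i)<p$. Then $b(i)<p+i$ by (5), so $M_{p+i}^{\le i}\subset C$. Now use (9) on each basis element.

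*We have $\pi(J)\subset J'E$.* Since $J'E$ is a right ideal, it suffices to consider $M_p^{\le s}$ with $b(s)<p\le u$. Then $b(s)=b'(s)+s$. By Lemma 2, $M_p^{\le s}$ is spanned by the spaces $\mathsf e(M_i)$ with $i\le s$. For such $i$ we have $p-i>b'(i)$. So the ladder $g=\delta\omega$ on $\Lambda^{p-i}\otimes\Lambda^i$ lies in $\Lambda^{i*}\otimes C'_{p-i}\otimes\Lambda^i$. By (9), $\psi_g=\mathsf e$. Hence $\pi(\mathsf e(M_i))\subset J'E$.

Together these give an exact sequence
$$0\to I_u\to J\xrightarrow{\pi}(J'E)^{G_u}\to0 .$$
The good covers of the outer terms combine into a good cover of $J$ that factors through $C\diamond\mathcal O$. So (∗) proves (a). Also, $\pi$ induces an isomorphism
$$Q\cong N^{G_u}. \tag{10}$$
With Step 2, this proves (d).

**Step 4: proof of (b).** Let $j<i<k$. Let $\mathbf g$ be $(\mathbf f_{j+1},\Delta_i)$ with $\mathsf T$ replaced by $\mathsf A_j\mathsf B_j$. By (b) at level $j$ and (7), $\mathbf g$ is regular on $N\otimes P_{j+1}$.

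Multiplication by an entry of $\mathsf A_j\mathsf B_j$ commutes with the $G_u$-coaction. This is because $\mathsf T$ and $S(\mathsf T)$ are inverse matrices with central entries in $H_u$.

So the Koszul complex of $\mathbf g$ is a bounded complex of good $G_u$-modules, exact in positive degrees. Its invariants are therefore also exact in positive degrees. By (10), this is (b) at level $j+1$.

**Step 5: proof of (c).** Let $K$ be the largest submodule contained in $\mathfrak a\mathcal O$. It is graded. Embed $\mathcal O_{n,u}$ in $H_n$ as the first $u$ columns, and let $\mathfrak m\subset\mathcal O_{n,u}$ be the kernel of the counit.

*First, the image of $K$ in $N$ lies in $N\mathfrak m$.* We have $E/E\mathfrak m=\mathcal O_{u,n}$. The map induced by $\pi$ identifies this algebra with $\mathcal O/(t_{ab}:a>u)$. Under this identification, $\mu$ becomes the inclusion of the first $u$ columns, up to conjugation by $D$. That conjugation preserves $J'$.

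Let $W$ be the subalgebra generated by the remaining columns. For the adjoint coaction of the upper left subgroup $G_u\subset G_n$, the map $w\otimes a\mapsto aw$ is a module isomorphism $W\otimes\mathcal O'\to\mathcal O_{u,n}$.

The image $\bar K$ of $K$ is a $G_u$-submodule contained in $W\otimes\mathfrak a'\mathcal O'$. Contracting $\bar K$ with the graded dual of $W$ gives a submodule of $\mathcal O'$ inside $\mathfrak a'\mathcal O'$. By induction it lies in $J'$. So $\bar K\subset J'\mathcal O_{u,n}$, which proves the claim.

*Second, a $G_n$-submodule of $N$ contained in $N\mathfrak m$ is zero.* We use the usual argument for Hopf modules. Define
$$\Psi:N\to N\otimes_{\mathcal O_{n,u}}H_n,\qquad\Psi(e)=e_0\otimes S^{-2}(e_1).$$
For $a\in\mathcal O_{n,u}$, the coaction sends $ea$ to $e_0a_2\otimes S(a_1)e_1$. Since $a_2S^{-1}(a_1)=\epsilon(a)$, we get $\Psi(ea)=\epsilon(a)\Psi(e)$. So $\Psi$ kills $N\mathfrak m$. For $e$ in a submodule contained in $N\mathfrak m$, it follows that
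$$e\otimes1=\Psi(e_0)\,S^{-1}(e_1)=0 .$$

As a left $\mathcal O_{n,u}$-module, the parabolic quotient $H_n/(t_{ab}:a\le u<b)$ is $\mathcal O_{n,u}[\Delta_j^{-1}]\otimes H_{n-u}$. Hence $e$ vanishes in $N[\Delta_j^{-1}]$. By (7) with $\mathbf g=(\Delta_j)$, the element $\Delta_j$ is not a zero divisor on $N$. So $e=0$.

Thus $K$ maps to zero in $N$, and $K\subset J$ by (10). ∎

By (2), parts (c) and (d) also hold for the untwisted quantum group. Let $h_d$ be the dimension of the part of $Q_k$ of degree $d$ in $T$.

## 4. Proof of the Theorem

We return to the untwisted algebra $\mathcal O=\mathcal O_n$, now over $\mathbb Z_q$. Write $b=b_k$ and $\mathfrak a=\mathfrak a_k$.

### 4.1 The upper bound

Let $\mathcal L_0$ be the reflection equation algebra over $\mathbb Z_q$, with $\hbar=0$. Let $\mathbf r$ be the coquasitriangular form for which $\mathbf r(T_1,T_2)$ is $R$ followed by the flip.

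Majid's transmutation [Ma, §7.4] identifies $\mathcal L_0$ with $\mathcal O$ as a graded comodule, sending $L$ to $T$. If $\bullet$ is the product of $\mathcal L_0$ and $\mathcal R_{12}=\mathbf r(T_1^X,T_2^Z)$, then $T_1^XT_2^Z=\mathcal R_{12}^{-1}T_1^X\mathcal R_{12}\bullet T_2^Z$. By the RTT relation this is equivalent to
$$T_1^XT_2^Z=T_2^Z\bullet\mathcal R_{21}T_1^X\mathcal R_{21}^{-1},\qquad\mathcal R_{21}=\mathbf r(T_2^Z,T_1^X). \tag{11}$$

The conjugation in (11) comes from applying linear functionals to the adjoint coaction. For $X=V$, the matrix $\mathcal R_{21}$ is upper triangular in the first factor. Hence
$$W\mathcal O\subset\mathcal O\bullet W\quad\text{if $W$ is a submodule, or if $W=\mathfrak a$.} \tag{12}$$

Let $e_p^{(r)}$ be the $p$-th elementary symmetric polynomial in $y_1,\dots,y_r$ at $\hbar=0$, restricted to $\Lambda^r$.

**Lemma 6.** Up to a unit of $\mathbb Z_q$, we have $e_p^{(r)}=\omega\,(1_{\Lambda^{r-p}}\otimes T^{\Lambda^p})\,\delta$. So its entries span $\mathsf c(M_r)\subset M_p$.

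*Proof.* Take $X=V$ and $Z=V^{\otimes(p-1)}$ in (11). The conjugated matrix is $cL_pc^{-1}$ with $c=R_1\cdots R_{p-1}$, and this is $y_1$ times a braid. Since $y_1$ commutes with $R_2,\dots,R_{p-1}$, induction shows that $T^{V^{\otimes p}}$ is $y_1\cdots y_p$ times a braid. Braids act on $\Lambda^p$ by units.

As $\mathcal O$ is free over $\mathbb Z_q$, we may finish over $\mathbb Q(q)$. Let $\Pi$ be the antisymmetrizing projector onto $\Lambda^r$, and put $y_\Sigma=\prod_{i\in\Sigma}y_i$. If $i+1\in\Sigma$ and $i\notin\Sigma$, then $R_iy_\Sigma R_i=y_{s_i\Sigma}$. So $\Pi y_{s_i\Sigma}\Pi=q^{-2}\Pi y_\Sigma\Pi$. Summing over $\Sigma$ gives
$$e_p^{(r)}=q^{-p(r-p)}\begin{bmatrix}r\\p\end{bmatrix}\,\Pi\,y_{r-p+1}\cdots y_r\,\Pi .$$
Since $\omega\delta$ is this same binomial coefficient, the lemma follows. ∎

Let $r=n-s$ with $0\le s<m_k$. Then $r-\deg d_r=b(s)$. So the top-degree parts of the relations (1) are the entries of $\pm e_p^{(n-s)}$ for $b(s)<p\le n-s$. Let $\bar J\subset\mathcal L_0$ be the two-sided ideal they generate, and put $\bar{\mathcal A}=\mathcal L_0/\bar J$. There is a surjection
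$$\mathbb B\otimes_{\mathbb Z_q}\bar{\mathcal A}\to\operatorname{gr}\mathcal A,$$
and likewise after any specialization.

Specialize at a closed point of $\operatorname{Spec}\mathbb Z_q$. Its residue field is finite, so §3 applies over the algebraic closure. By Lemma 2, $C_p$ is spanned by the spaces $\mathsf c(M_{n-s})$ with $b(s)<p\le n-s$. These inequalities force $s<m_k$. So Lemma 6 and (12) give $J_k\subset\bar J$.

Hence $\dim\bar{\mathcal A}_d\le h_d$ at every closed point. The locus where this fails is closed, so it is empty:
$$\dim_{\mathbb F}(\mathbb F\otimes\bar{\mathcal A}_d)\le h_d\quad\text{for every field $\mathbb F$ over }\mathbb Z_q. \tag{13}$$

### 4.2 Verma modules

Take parameters as in part 3, and let $v$ be the highest weight vector of $\mathcal M$. The substitution $\hat L=\hbar+\nu L$ identifies $\mathcal L$ with $\mathcal L_0$ as filtered algebras. The double braiding satisfies the reflection equation, and gives the standard adjoint-equivariant homomorphism $\mathcal L\to U_q(\mathfrak{gl}_n)$.

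**The relations (1) hold on $\mathcal M$.** On $V^{\otimes r}\otimes\mathcal M$, the operator $\hbar+\nu y_i$ is the double braiding of the $i$-th factor with everything to its right. On the component of highest weight $\lambda+\varepsilon_a$ in the tensor product of $V$ with a module of highest weight $\lambda$, the double braiding acts by $q^{2(\lambda_a-a+1)}$ (see [OR]).

For generic $\kappa$, all these tensor products are direct sums of generalized Verma modules. The highest weights in $\Lambda^r\otimes\mathcal M$ arise by adding $\varepsilon_a$ for the first $r_j$ indices $a$ of each block $j$, where $\sum r_j=r$.

Since $\hbar+\nu x^{(a)}=q^{-2a}(\hbar+\nu x)$, the operator $F_r(z)$ acts on such a summand by
$$\prod_j\prod_{0\le a<r_j}(z-x_j^{(a)}).$$
We have $r_j\ge m_j-n+r$, so $d_r$ divides this product. All the operators are Laurent polynomial in $\kappa$. So (1) holds for every $\kappa$.

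**We have $\mathcal M=\mathcal Lv$.** The diagonal entry of $T^{\Lambda^p}$ at the lowest weight vector maps to $(K_{n-p+1}\cdots K_n)^2$. Apply the adjoint action of the $(n-p)$-th Chevalley lowering operator. Since $q^2\neq1$, we obtain a nonzero multiple of that operator times a torus element. The space $\mathcal Lv$ is a sum of weight spaces, so it is stable under all lowering operators.

**We have $\operatorname{gr}\operatorname{Ann}(v)=\mathfrak a\mathcal O$.** If $\operatorname{bl}(a)\ge\operatorname{bl}(b)$, then $l_{ab}v\in\mathbb Cv$ for weight reasons. By (12), $\mathfrak a\mathcal O\subset\operatorname{gr}\operatorname{Ann}(v)$.

The quotient $\mathcal O/\mathfrak a\mathcal O$ is spanned by the ordered monomials in the $t_{ab}$ with $\operatorname{bl}(a)<\operatorname{bl}(b)$. The number of these monomials of each weight is the dimension of the corresponding weight space of $\mathcal M$. So equality holds, and the monomials are linearly independent.

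Taking $q$ transcendental, we see also that these monomials are a $\mathbb Z_q$-basis of $\mathcal O/\mathfrak a\mathcal O$.

### 4.3 The lower bound

Consider the adjoint coaction followed by the projection:
$$\gamma:\mathcal O\to(\mathcal O/\mathfrak a\mathcal O)\otimes H_n .$$
In degree $d$ it is a map of free $\mathbb Z_q$-modules of finite rank, because its second component lies in $\det_q^{-d}$ times the degree $nd$ part of $\mathcal O$. Over a field, $\ker\gamma$ is the largest submodule contained in $\mathfrak a\mathcal O$.

By Proposition 5(c), $\gamma$ has rank at least $h_d$ in degree $d$ at every closed point. The locus of smaller rank is closed. Therefore
$$\operatorname{rank}\gamma_d\ge h_d\quad\text{over every field.} \tag{14}$$

### 4.4 Conclusion

**Part 3.** The annihilator of $\mathcal M$ in $\mathcal L$ is stable under the adjoint action. As $q$ is not a root of unity, $\operatorname{gr}\operatorname{Ann}\mathcal M$ is a $G_n$-submodule. It lies in $\operatorname{gr}\operatorname{Ann}(v)=\mathfrak a\mathcal O$. So, if $\mathcal J$ denotes the ideal generated by (1),
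$$\bar J\ \subset\ \operatorname{gr}\mathcal J\ \subset\ \operatorname{gr}\operatorname{Ann}\mathcal M\ \subset\ \ker\gamma .$$
By (13) and (14), all these inclusions are equalities. Hence $\mathcal J=\operatorname{Ann}\mathcal M$. Moreover, $\dim\mathcal A_{\le d}=h_0+\dots+h_d$ at these parameters.

**Part 1.** Taking $q$ transcendental shows that $\gamma(\bar J)=0$ over $\mathbb Z_q$. So (13) and (14) give, over every field,
$$\dim(\mathbb F\otimes\bar{\mathcal A}_d)=h_d\qquad\text{and}\qquad\mathbb F\otimes\bar{\mathcal A}\cong\operatorname{im}\gamma. \tag{15}$$

A finitely generated module of constant fibre dimension over a reduced Noetherian ring is projective. Finitely generated projective $\mathbb Z[q^{\pm1}]$-modules are free [S]. So $\bar{\mathcal A}$ has a homogeneous $\mathbb Z_q$-basis.

Lifts of the basis elements of degree at most $d$ span $\mathcal A_{\le d}$ over $\mathbb B$. Choose an embedding $\mathbb B\hookrightarrow\mathbb C$. It satisfies the hypotheses of part 3, so the lifts become linearly independent over $\mathbb C$. Hence they are independent over $\mathbb B$.

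**Part 2.** At $q=1$, the map $\gamma$ is a ring homomorphism into the domain $\mathbb F[\mathfrak n\times GL_n]$, where $\mathfrak n$ is the space of strictly block upper triangular matrices. By part 1 and (15), the specialization of $\mathcal A$ has associated graded algebra $\operatorname{im}\gamma$. So the specialization is a domain.

It remains to find its points. At $q=1$ and $\hbar=0$, the relations (1) say that $d_r(z)$ divides all $r\times r$ minors of $z-L$. In particular the characteristic polynomial is $d_n$.

Suppose a matrix has Jordan type $\rho$ at the eigenvalue $a$. The greatest common divisor of the minors of $z-L$ of size $n-s$ then vanishes at $a$ to order $\sum_{i>s}\rho_i$. Let $\lambda$ be the transpose of $\{m_j:x_j=a\}$. Then $d_{n-s}$ vanishes at $a$ to order
$$\sum_{x_j=a}\max(m_j-s,0)=\sum_{i>s}\lambda_i .$$
So (1) says that $\rho\le\lambda$ in the dominance order, for every $a$. By the Gerstenhaber–Hesselink theorem, this describes the closure of the stated class. To obtain a given class, take one pair $(m_j,x_j)$ for each column of each of its Jordan diagrams. ∎

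## References

[AY] A. Aizenbud, O. Yacobi, *A quantum analogue of Kostant's theorem for the general linear group*, arXiv:1007.0133.

[ATW] F. Ambrosio, L. Topley, M. Westaway, *Quantization of nilpotent coadjoint $GL_N$-orbit closures in positive characteristics*, arXiv:2604.21597.

[B] J. Brundan, *The $q$-Schur category and polynomial tilting modules for quantum $GL_n$*, arXiv:2407.07228.

[DD] R. Dipper, S. Donkin, *Quantum $GL_n$*, Proc. London Math. Soc. 63 (1991).

[Dom] M. Domokos, *A quantum homogeneous space of nilpotent matrices*, arXiv:math/0411336.

[DGK] J. Donin, D. Gurevich, S. Khoroshkin, *Double quantization of $\mathbb{CP}^n$ type orbits by generalized Verma modules*, arXiv:math/9803155.

[DM1] J. Donin, A. Mudrov, *$U_q(sl(n))$-invariant quantization of symmetric coadjoint orbits via reflection equation algebra*, arXiv:math/0108112.

[DM2] J. Donin, A. Mudrov, *Explicit equivariant quantization on coadjoint orbits of $GL(n,\mathbb C)$*, arXiv:math/0206049.

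[D1] S. Donkin, *The normality of closures of conjugacy classes of matrices*, Invent. Math. 101 (1990).

[D2] S. Donkin, *Standard homological properties for quantum $GL_n$*, J. Algebra 181 (1996); *The $q$-Schur Algebra*, Cambridge University Press, 1998.

[GJS] I. Ganev, D. Jordan, P. Safronov, *The quantum Frobenius for character varieties and multiplicative quiver varieties*, arXiv:1901.11450.

[HH] M. Hashimoto, T. Hayashi, *Quantum multilinear algebra*, Tôhoku Math. J. 44 (1992).

[H] M. Hoshino, *Polynomial families of quantum semisimple coadjoint orbits via deformed quantum enveloping algebras*, arXiv preprint.

[KP] H. Kraft, C. Procesi, *Closures of conjugacy classes of matrices are normal*, Invent. Math. 53 (1979).

[Ma] S. Majid, *Foundations of Quantum Group Theory*, Cambridge University Press, 1995.

[Mu] A. Mudrov, *Quantum conjugacy classes of simple matrix groups*, arXiv:math/0412538.

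[MWY1] D. Muthiah, A. Weekes, O. Yacobi, *The equations defining affine Grassmannians in type A and a conjecture of Kreiman, Lakshmibai, Magyar, and Weyman*, arXiv:1708.06076.

[MWY2] D. Muthiah, A. Weekes, O. Yacobi, *On a conjecture of Pappas and Rapoport about the standard local model for $GL_d$*, arXiv:1912.06822.

[OR] R. Orellana, A. Ram, *Affine braids, Markov traces and the category $\mathcal O$*, in *Algebraic Groups and Homogeneous Spaces*, Tata Institute, 2007.

[O] T. Oshima, *A quantization of conjugacy classes of matrices*, Adv. Math. 196 (2005).

[S] R. Swan, *Projective modules over Laurent polynomial rings*, Trans. Amer. Math. Soc. 237 (1978).

[W] J. Weyman, *The equations of conjugacy classes of nilpotent matrices*, Invent. Math. 98 (1989).
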